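\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title[Algebraic Values of Canonical Heights]{Algebraic Values of Canonical
Heights and Related Questions in Higher Dimensional Dynamics}
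\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman conjectured that the canonical height of an algebraic point under a
rational map of $\bP^1$ is zero or transcendental. We show that this principle
fails for two standard canonical heights in higher dimension. Every positive real
algebraic number is the canonical height of an algebraic point under a dominant
rational self-map of some $\bP^N$. Every sufficiently large one is the canonical
height of a line under a morphism of some $\bP^N$. The maps and the lines are
defined over $\Q$. We also construct a morphism for which it is undecidable whether
the multiplicative canonical height of a rational point is algebraic.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sec:intro}
We regard $\Qbar$ as a subfield of $\C$ and write $h$ for the absolute logarithmic
Weil height on $\bP^N(\Qbar)$. A morphism $f\colon\bP^N\to\bP^N$ of degree
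$d\geq 2$ over $\Qbar$ has a canonical height \cite{CS} and a multiplicative
canonical height:
$$\hat h_f(P)=\lim_{n\to\infty}\frac{h(f^n(P))}{d^n},\qquad
\hat H_f(P)=\exp\hat h_f(P).$$
The following appears as a question in \cite[Question 6.3]{Ngu15} and as a
conjecture in \cite{Ngu23}:

\begin{conjecture}[Silverman]\label{conj:sil}
If $N=1$, then $\hat h_f(P)$ is zero or transcendental for every
$P\in\bP^1(\Qbar)$.
\end{conjecture}

Silverman also asked for a description of the pairs $(f,P)$ for which
$\hat H_f(P)$ is algebraic. For polynomials, both problems concern values of
B\"ottcher coordinates. Becker and Bergweiler \cite{BB} proved the first
transcendence results for these values, and Nguyen \cite{Ngu15} studied the
algebraic independence of the inverse functions. Later Nguyen \cite{Ngu23} treated
every polynomial that is not conjugate to a power map or to $\pm$ a Chebyshev
polynomial: $\hat H_f(P)$ is algebraic exactly when the orbit of $P$ is bounded at
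all archimedean places. His method also produces many irrational values of
$\hat h_f$. Xie \cite{Xie} determined when a product of multiplicative canonical
heights of polynomials of the same degree is algebraic. For recent related work,
see \cite{JXZ} and \cite{Sal}.

The heuristic behind Conjecture \ref{conj:sil} is that a canonical height is a
limit of logarithms of algebraic numbers, and should obey Lindemann's theorem as
they do. This heuristic applies equally to the following two extensions of
$\hat h_f$, due respectively to Silverman \cite{Sil} and Zhang \cite{Zha}:

\begin{definition}\label{def:heights}
{\rm (a)} Let $\varphi\colon\bP^N\dashrightarrow\bP^N$ be a dominant rational map
with $\deg(\varphi^n)\asymp n^\ell\delta^n$, where $\delta>1$. If the orbit of
$P\in\bP^N(\Qbar)$ avoids the indeterminacy locus, put
$$\hat h_\varphi(P)=\limsup_{n\to\infty}\frac{h(\varphi^n(P))}{n^\ell\delta^n}.$$

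{\rm (b)} For an effective $1$-cycle $Z$ on $\bP^N$, let $h(Z)$ be the Weil height
of the vector of coefficients of its Chow form. For a morphism $f$ of degree
$d\geq2$ and an irreducible curve $C$, put
$$\hat h_f(C)=\lim_{n\to\infty}\frac{h(f^n_*C)}{2d^{2n}\deg(C)}.$$
\end{definition}

Since $h(Z)$ differs from the Faltings height by $O(\deg Z)$
\cite[Section 4.3]{BGS}, part (b) is Zhang's normalized canonical height. It
satisfies $\hat h_f(f(C))=d\hat h_f(C)$.

We know of no earlier example in which either height takes a non-zero algebraic
value. Our main results say that all positive algebraic values occur:

\begin{theorem}\label{thm:points}
Let $\beta$ be a positive real algebraic number. There exist integers
$N,\delta\geq2$, a dominant rational map
$\varphi\colon\bP^N\dashrightarrow\bP^N$ over $\Q$ with
$\deg(\varphi^n)\asymp n\delta^n$, and a point $P\in\bP^N(\Qbar)$ with well-defined
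orbit such that
$$\hat h_\varphi(P)=\lim_{n\to\infty}\frac{h(\varphi^n(P))}{n\delta^n}=\beta.$$
Moreover, $\varphi^n(P)\in\bP^N(\Q)$ for all large $n$.
\end{theorem}

Taking $\beta=1$, we obtain rational points whose canonical heights are positive
integers. One might attribute this to the indeterminacy locus or to the factor
$n$. The next result involves neither:

\begin{theorem}\label{thm:lines}
There is an absolute constant $\beta_0$ with the following property. For every real
algebraic number $\beta\geq\beta_0$, there exist $N$, a morphism
$f\colon\bP^N\to\bP^N$ of degree $32$, and a line $L\subset\bP^N$, both defined
over $\Q$, such that $\hat h_f(L)=\beta$. Consequently, every positive real
algebraic number is the canonical height of an irreducible curve under a morphism.
\end{theorem}

The same construction shows that Silverman's second problem has no algorithmic
solution in higher dimension, even for rational points and a single morphism:

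\begin{theorem}\label{thm:undec}
There is a morphism $f\colon\bP^N\to\bP^N$ of degree $32$ over $\Q$ for which both
of the following problems are undecidable:
\begin{itemize}
\item[(a)] given $P\in\bP^N(\Q)$, decide whether $\hat H_f(P)$ is algebraic;
\item[(b)] given $P,P'\in\bP^N(\Q)$, decide whether $\hat h_f(P)=\hat h_f(P')$.
\end{itemize}
\end{theorem}

These theorems are unconditional. They do not decide Conjecture \ref{conj:sil}
itself, nor its analogue for points under morphisms of $\bP^N$.

All the heights we construct have the form $c\log2$, where $c$ records the average
behavior of a system of exponents. The task is to arrange that $c=\beta/\log2$.
Averaging naturally produces integrals, and $\log 2$ occurs in such integrals, so
the difficulty is to divide. In Theorem \ref{thm:points}, division comes from the
identity $\max_u(2ua-u^2b)=a^2/b$. In Theorem \ref{thm:lines}, it comes from a
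random walk that is modified near the origin.

Several ingredients have precedents. Monomial maps that rotate exponents by an
irrational angle were used by Hasselblatt--Propp \cite{HP} and
Bell--Diller--Jonsson \cite{BDJ} to produce unusual degree growth. DeMarco--Ghioca
\cite{DG} obtain irrational local heights from non-archimedean itineraries.
Counter machines go back to Minsky \cite{Min}, and the simulation of machines by
dynamical systems is a familiar source of undecidability (see \cite{Moo}).

Section \ref{sec:integrals} gives the two representations of $\beta/\log2$ that we
need. Theorems \ref{thm:points} and \ref{thm:lines} are proved in Sections
\ref{sec:points} and \ref{sec:lines}, which are independent of each other. Section
\ref{sec:example} gives the morphism of Theorem \ref{thm:undec}, and Section
\ref{sec:questions} lists what remains open.

\section{Constructing Integral Representations}\label{sec:integrals}
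Let $\T=\R/2\pi\Z$, and let $\mean{G}$ be the mean value of a function $G$ on
$\T^m$. By a \emph{trigonometric polynomial} we mean a polynomial with rational
coefficients in the $\cos\theta_j$ and $\sin\theta_j$.

\begin{lemma}\label{lem:abs}
There are trigonometric polynomials $P_1,P_2,P_3$ on $\T^2$ such that
$$\mean{|P_1|}+\mean{|P_2|}+\mean{|P_3|}=\frac{\pi-3\log2}{\pi^2}.$$
\end{lemma}

\begin{proof}
Write $c=\cos\theta_1$ and $s=\sin\theta_1$. The mean of
$|A\cos\theta_2+B\sin\theta_2|$ over $\theta_2$ is $\frac2\pi\sqrt{A^2+B^2}$, and
the mean of $|s|G(c)$ over $\theta_1$ is $\frac1\pi\int_{-1}^1G$. Hence
$\mean{|s\cos\theta_2|}=4/\pi^2$, and:
\begin{align*}
\mean{|sc^{2j}(\cos\theta_2+s\sin\theta_2)|}&=\frac{2I_j}{\pi^2},&
I_j&=\int_{-1}^1c^{2j}\sqrt{2-c^2}\,dc,\\
\mean{|sc^{2j}(4\cos\theta_2+3c\sin\theta_2)|}&=\frac{2J_j}{\pi^2},&
J_j&=\int_{-1}^1c^{2j}\sqrt{16+9c^2}\,dc.
\end{align*}
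We have $I_0=1+\pi/2$ and $J_0=5+\frac{16}3\log2$. Integrating the derivatives of
$c^{2j-1}(2-c^2)^{3/2}$ and $c^{2j-1}(16+9c^2)^{3/2}$ gives:
$$(j+1)I_j=(2j-1)I_{j-1}-1,\qquad 9(j+1)J_j=125-8(2j-1)J_{j-1}.$$
So for odd $j$ we have $I_j=\lambda_j(\pi-r_j)$ and $J_j=\mu_j(r'_j-\log2)$, where
$\lambda_j,\mu_j,r_j,r'_j\in\Q$ and $\lambda_j,\mu_j\to+\infty$. The integrals are
bounded, so $r_j\to\pi$ and $r'_j\to\log2$. Since $\pi>3\log2$, we may fix a large
odd $j$ with $r_j>3r'_j$. Then
$$\pi-3\log2=\frac{I_j}{\lambda_j}+\frac{3J_j}{\mu_j}+(r_j-3r'_j),$$
and suitable positive rational multiples of the three trigonometric polynomials
above have the required property.
\end{proof}

The first representation is a maximum:

\begin{proposition}\label{prop:max}
Let $\beta$ be a positive real algebraic number. There are trigonometric
polynomials $P_1,\ldots,P_4$ and $w_1,\ldots,w_4$ on $\T^2$, with every $w_i$
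strictly positive, such that the function
$$\Phi(\eta)=\sum_{i=1}^4w_i(\eta)\mean{|P_i|}$$
is strictly positive and has maximum $\beta/\log2$ on $\T^2$.
\end{proposition}

\begin{proof}
Take $P_1,P_2,P_3$ from Lemma \ref{lem:abs} and $P_4=\frac12\cos\theta_1$, so that
$\mean{|P_4|}=1/\pi$. Consider:
$$G(u)=\frac{2u}{\pi}-\frac{u^2\log2}{\pi^2}
=\frac{u^2}3\sum_{i=1}^3\mean{|P_i|}+\Bigl(2u-\frac{u^2}3\Bigr)\mean{|P_4|}.$$
Both coefficients on the right are positive on $[1,5]$. This interval contains
$\pi/\log2$, where $G$ attains its maximum $1/\log2$.

Let $p(t)$ be the minimal polynomial of $\beta$, and choose $a(t)\in\Q[t]$ with
$a(\beta)p'(\beta)=1$. For a large integer $C$, the polynomial $R=t-ap-Cp^2$
satisfies $R(\beta)=\beta$, $R'(\beta)=0$ and $R''(\beta)<0$. Hence
$0<R\leq\beta$ on some interval $[t_0-\rho,t_0+\rho]$ containing $\beta$, with
$t_0,\rho\in\Q$. We take $\Phi(\eta)=G(3+2\cos\eta_1)R(t_0+\rho\cos\eta_2)$.
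\end{proof}

The second representation is a quotient of integrals without singularities. We
view Laurent polynomials in $z_1,\ldots,z_4$ as functions on $\T^4$ by setting
$z_j=e^{i\theta_j}$.

\begin{proposition}\label{prop:quot}
Let $\beta$ be a real algebraic number and let $r\in\Q$. There are
$A,B,Q\in\Q[z_1^{\pm1},\ldots,z_4^{\pm1}]$ such that $Q$ is real and strictly
positive on $\T^4$, $\mean{B/Q}\neq0$, and
$$\frac{\mean{A/Q}}{\mean{B/Q}}=\frac{\beta}{\log2}-r.$$
\end{proposition}

\begin{proof}
We use a map $\T^3\to\R^4$ that is standard in lattice field theory (see
\cite{GJK}):
$$\gamma=(\sin\theta_1,\ \sin\theta_2,\ \sin\theta_3,\
\cos\theta_1+\cos\theta_2+\cos\theta_3-2).$$
When the sines vanish, the last coordinate is an odd integer, and it is positive
only at $\theta=0$. So $\gamma$ never vanishes, and $(0,0,0,1)$ has the single
preimage $0$ under $\gamma/|\gamma|\colon\T^3\to S^3$. This is a regular point, so
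the degree of $\gamma/|\gamma|$ is $\pm1$. Put:
$$J=\det(\gamma,\partial_1\gamma,\partial_2\gamma,\partial_3\gamma),\quad
Q_1=|\gamma|^2,\quad Q_2=Q_1+\sin^2\theta_1+\sin^2\theta_2.$$
These are even in each $\theta_j$, so they are Laurent polynomials with rational
coefficients. The volume form of $S^3$ pulls back to $JQ_1^{-2}d\theta$. The
function $v_1^2+v_2^2$ on $S^3$ is uniformly distributed in $[0,1]$, so
$1/(1+v_1^2+v_2^2)$ has mean $\log2$. Since $S^3$ has volume $2\pi^2$, we obtain,
with the same sign in both formulas:
$$\mean{\frac J{Q_1^2}}=\pm\frac1{4\pi},\qquad
\mean{\frac J{Q_1Q_2}}=\pm\frac{\log2}{4\pi}.$$

Let $p$ be the minimal polynomial of $\beta$. Choose $t_0,\rho\in\Q$ so that the
closed disc $|t-t_0|\leq\rho$ has $\beta$ in its interior and contains no other
root of $p$. With $t=t_0+\rho z_4$, put $R(z_4)=\rho z_4\,t\,p'(t)/p(t)$. The
residue theorem gives $\mean R=\beta$. Now take
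$Q=Q_1^2Q_2\,p(t_0+\rho z_4)\,p(t_0+\rho z_4^{-1})$, and define $A$ and $B$ by:
$$\frac BQ=\frac J{Q_1Q_2},\qquad \frac AQ=\frac{RJ}{Q_1^2}-r\frac BQ.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:points}}\label{sec:points}
Let $P_i$, $w_i$ and $\Phi$ be given by Proposition \ref{prop:max}. Let
$\Psi\geq0$ be a Fej\'er kernel on $\T^2$. Its Fourier coefficients are rational,
and each tends to $1$ as the order grows. Define a trigonometric polynomial $K_i$
by dividing the Fourier coefficients of $w_i$ by those of $\Psi$. If the order is
large enough, we have:
\begin{equation}\label{eq:fejer}
K_i>0,\qquad \Psi*K_i=w_i\qquad(1\leq i\leq4).
\end{equation}

Let $\zeta_1,\ldots,\zeta_4$ be the numbers $\varpi/\bar\varpi$ for the Gaussian
primes $\varpi=2+i$, $3+2i$, $4+i$, $5+2i$. They are multiplicatively independent.
Let $\alpha,\alpha'\in\T^2$ be the arguments of $(\zeta_1,\zeta_2)$ and
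$(\zeta_3,\zeta_4)$. By Weyl's theorem, the sequence $(n\alpha,n\alpha')$ is
equidistributed in $\T^4$.

Let $\Lambda$ be the set of products $\prod\zeta_j^{\nu_j}$ in which all $|\nu_j|$
are at most the largest degree of $\Psi$, the $P_i$ and the $K_i$. Choose an even
integer $\delta\geq2$ such that $\delta\Lambda\subset\Z[i]$ and such that
$\delta$ clears the denominators of the Fourier coefficients of $\Psi(\eta)$ and
of each $P_i(\theta)K_i(\eta)$. Then for $n\geq0$, the numbers
$$a_{i,n}=\delta^{n+1}P_i(n\alpha)K_i(n\alpha'),\qquad
b_n=\delta^{n+1}\Psi(n\alpha')$$
are integers, and $b_n\geq0$. All these sequences satisfy the linear recurrence
whose characteristic polynomial is
$$\prod_{\lambda\in\Lambda}(X-\delta\lambda)=X^m-\sum_{j<m}e_jX^j\in\Z[X].$$
Its roots are simple and have modulus $\delta$. For $0\leq j<m$, put
$$S_{j,n}=\sum_{k<n}b_{n-1-k+j}\sum_{i=1}^4|a_{i,k}|.$$
By equidistribution and \eqref{eq:fejer}, the averages
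$\frac1n\sum_{k<n}\Psi(\eta-k\alpha')K_i(k\alpha')|P_i(k\alpha)|$ converge to
$w_i(\eta)\mean{|P_i|}$. The convergence is uniform in $\eta$, because $\Psi$ has
finitely many Fourier modes. Therefore:
\begin{equation}\label{eq:S}
S_{j,n}=n\delta^{n+j+1}\bigl(\Phi((n-1+j)\alpha')+o(1)\bigr).
\end{equation}

\subsection{The map.}
Let $N=5m+1$, and use affine coordinates $x_{i,j}$, $z_j$, $y$ on $\bP^N$, where
$1\leq i\leq4$ and $0\leq j<m$. We abbreviate:
$$x_{i,m}=\prod_{j<m}x_{i,j}^{e_j},\quad z_m=\prod_{j<m}z_j^{e_j},\quad
u=\prod_{i=1}^4(x_{i,0}+x_{i,0}^{-1}),\quad E=\frac{\delta^{m+1}}2.$$
Note that $\delta$ divides $E$ and that $E\geq\delta^m$. Define $\varphi$ by:
$$x_{i,j}\mapsto x_{i,j+1},\qquad z_j\mapsto z_{j+1}u^{b_j},\qquad
y\mapsto2y^\delta+z_0^E.$$
Let $\Omega$ be the set of algebraic points at which all $x_{i,j}$ and $z_j$ are
real and positive. The map $\varphi$ is regular on $\Omega$. Since $e_0\neq0$, we
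can solve in turn for $x$, $z$ and $y$, and find that $\varphi(\Omega)=\Omega$. In
particular, $\varphi$ is dominant.

\subsection{Degrees.}
A superscript $(n)$ denotes composition with $\varphi^n$. The $n$th power of the
companion matrix of the recurrence has entries $O(\delta^n)$. So each
$x_{i,j}^{(n)}$ is a Laurent monomial with exponents $O(\delta^n)$. Induction on
$n$, using the recurrence for $b_n$, gives:
\begin{equation}\label{eq:z}
z_j^{(n)}=M_{j,n}\prod_{k<n}\bigl(u^{(k)}\bigr)^{b_{n-1-k+j}},
\end{equation}
where $M_{j,n}$ is a Laurent monomial in $z_0,\ldots,z_{m-1}$ with exponents
$O(\delta^n)$. Because the $b_n$ are non-negative, $z_j^{(n)}$ is a Laurent
polynomial with exponents $O(n\delta^n)$. Then $y^{(n)}$ is a Laurent polynomial
too. If $\rho_n$ is the largest absolute value of its exponents, then
$\rho_{n+1}\leq\max\{\delta\rho_n,\,C(n+1)\delta^n\}$ for a constant $C$. Hence
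$\rho_n=O(n\delta^n)$, and so $\deg(\varphi^n)=O(n\delta^n)$.

For the lower bound, restrict to the fixed curve $x_{i,j}=X^{a_{i,j}}$,
$z_j=y=1$. There $x_{i,0}^{(k)}=X^{a_{i,k}}$, so by \eqref{eq:z}, $z_0^{(n)}$ has a
pole of order $S_{0,n}$ at $X=\infty$. Thus $\deg(\varphi^n)\gg S_{0,n}$. By
\eqref{eq:S} and the positivity of $\Phi$, we conclude that
$\deg(\varphi^n)\asymp n\delta^n$.

\subsection{Heights.}
Let $P'$ be the point $X=2$ of this curve. All coordinates along its orbit lie in
$\Z[1/2]$, so only the places $v\in\{2,\infty\}$ contribute to the height. At both
places, $\log|2^a+2^{-a}|_v=|a|\log2+O(1)$ for $a\in\Z$. Evaluating \eqref{eq:z} at
$P'$ gives:
\begin{equation}\label{eq:zsize}
\log|z_j^{(n)}|_v=S_{j,n}\log2+O(\delta^n).
\end{equation}

There is no cancellation in $2y^\delta+z_0^E$ along the orbit. Indeed, both terms
are positive, and their $2$-adic valuations are different modulo $\delta$. So at
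both places,
$$\log|y^{(n+1)}|_v=\max\bigl\{\delta\log|y^{(n)}|_v,\ E\log|z_0^{(n)}|_v\bigr\}+O(1).$$
Divide by $\delta^{n+1}$ and iterate. By \eqref{eq:S} and \eqref{eq:zsize}, we get:
$$\delta^{-n}\log|y^{(n)}|_v=E\log2\cdot\max_{k<n}k\,\Phi((k-1)\alpha')+o(n).$$
Fix $\epsilon>0$. By equidistribution, for every large $n$ there is
$k\in[(1-\epsilon)n,n)$ with $\Phi((k-1)\alpha')>\max\Phi-\epsilon$. Since
$\max\Phi=\beta/\log2$, it follows that
$$\log|y^{(n)}|_v=(E\beta+o(1))\,n\delta^n.$$
The other coordinates are no larger. Indeed,
$\log|z_j^{(n)}|_v\leq(\delta^m\beta+o(1))n\delta^n$ and
$\log|x_{i,j}^{(n)}|_v=O(\delta^n)$. Adding the two places, we find:
$$\lim_{n\to\infty}\frac{h(\varphi^n(P'))}{n\delta^n}=2E\beta=\delta^{m+1}\beta.$$
Any $P\in\Omega$ with $\varphi^{m+1}(P)=P'$ now has the properties stated in
Theorem \ref{thm:points}.\qed

\section{Proof of Theorem \ref{thm:lines}}\label{sec:lines}
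From now on $d=32$. We first express the numbers in Proposition \ref{prop:quot} as
expected rewards, and then express expected rewards as canonical heights.

\subsection{Machines.}
\begin{definition}
A \emph{machine} has a finite set $\Sigma$ of states, an initial state
$\sigma_0$, a reward function $e\colon\Sigma\to\Z\cap[-2d,2d]$, and four counters
$n_1,\ldots,n_4\in\Z_{\geq0}$. The state and the counters form its
\emph{configuration}. At each step it reads a bit $\epsilon\in\{0,1\}$. If the
current state is $\sigma$ and $Z=\{i:n_i=0\}$, then the triple
$\tau=(\sigma,\epsilon,Z)$ determines the next state and increments
$\Delta_i(\tau)\in\{-1,0,1\}$ of the counters, with $\Delta_i(\tau)\geq0$ for
$i\in Z$.

Start at $\sigma_0$ with all counters zero, supply independent fair bits, and let
$\sigma_l$ be the state after $l$ steps. The \emph{value} of the machine is
$\sum_{l\geq0}d^{-l}\,\E[e(\sigma_l)]$.
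\end{definition}

\begin{lemma}\label{lem:machine}
Let $A,B,Q\in\Q[z_1^{\pm1},\ldots,z_4^{\pm1}]$, with $Q$ real and strictly positive
on $\T^4$ and $\mean{B/Q}\neq0$. If $\xi=\mean{A/Q}/\mean{B/Q}$ lies in $[0,1]$,
then $\xi$ is the value of a machine.
\end{lemma}

\begin{proof}
\emph{Step 1: a contracting recursion.} For a Laurent polynomial $P$, let $\|P\|$
be the sum of the absolute values of its coefficients. Rescaling $Q$, we may write
$Q=1-M$ with $0\leq M<1$ on $\T^4$. The polynomial $M^\nu$ has $O(\nu^4)$
coefficients, each at most $(\max M)^\nu$ in absolute value. So $\|M^\nu\|$ decays
exponentially. Put $I=\mean{B/Q}$. Multiplying $A$ and $B$ by one large integer, we
may assume that $|I|\geq2\sum_{j\geq0}\|M^j\|$.

Define $V(P)=\mean{P/Q}/I$. Then $V(A)=\xi$, $V(B)=1$ and $|V(P)|\leq\|P\|$. Let
$\nu$ be large, and let $U(P)$ be the constant term of $P(1+M+\cdots+M^{\nu-1})$.
We have $V(P)=U(P)/I+V(PM^\nu)$ and $|U(B)|\geq|I|/2$. Put:
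$$\rho(P)=U(P)/U(B)\in\Q,\qquad P^*=(P-\rho(P)B)M^\nu.$$
Since $U(P-\rho(P)B)=0$ and $V(B)=1$, we obtain the basic identity:
\begin{equation}\label{eq:rec}
V(P)=\rho(P)+V(P^*).
\end{equation}

For each monomial $z^c$ with $c\in\Z^4$, we have $|\rho(z^c)|\leq1$. For fixed
$\nu$, all but finitely many $c$ satisfy $\rho(z^c)=0$ and $(z^c)^*=z^cM^\nu$.
Also $\rho(A)\to\xi$ as $\nu\to\infty$. So $A^*$ and the $(z^c)^*$ have $O(\nu^4)$
terms and norm $O(\|M^\nu\|)$, uniformly in $c$. Write $b=2d$. We can therefore fix
$\nu$ and an integer $\lambda\geq0$ such that $|\rho(A)|\leq2$, and such that $A^*$
and every $(z^c)^*$ have at most $2^\lambda$ terms and norm less than
$b^{-\lambda-1}$.

\emph{Step 2: a process driven by bits.} We convert \eqref{eq:rec} into a process
on pairs $(r,P)$, where $r\in\Q$ and $P$ is a Laurent polynomial. The conversion is
in the spirit of the binary sampling of Knuth--Yao \cite{KY}. The process starts at
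$(\rho(A),A^*)$. The pair $(r,P)$ has reward $\lfloor r\rfloor$, and on reading
$\epsilon$ it passes to $(r_\epsilon,P_\epsilon)$. Here
$r_0=b(r-\lfloor r\rfloor)$, and the remaining entries are defined as follows.
\begin{itemize}
\item If $P=wz^c$ has exactly one term, let $n=\lfloor bw\rfloor$ and put
$$P_0=(bw-n)z^c,\qquad r_1=n\rho(z^c),\qquad P_1=n(z^c)^*.$$
\item Otherwise put $r_1=0$. Order the terms of $bP$ lexicographically. Let $P_0$
consist of the first half of them, rounded up, and let $P_1$ consist of the rest.
\end{itemize}
In both cases, \eqref{eq:rec} and linearity give:
\begin{equation}\label{eq:step}
r+V(P)=\lfloor r\rfloor+\frac1d\cdot\frac12\sum_{\epsilon=0,1}
\bigl(r_\epsilon+V(P_\epsilon)\bigr).
\end{equation}

Every pair that occurs satisfies the following: $|r|\leq b$, and for some
$0\leq j\leq\lambda$, the polynomial $P$ has at most $2^j$ terms and
$\|P\|<b^{-j}$. This holds initially with $j=\lambda$. Under the first rule,
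$|w|<1$ and $|n|\leq b$, so we may take $j=0$ for $P_0$ and $j=\lambda$ for $P_1$.
Under the second rule, either $P=0$ or we may replace $j$ by $j-1$. In particular,
the rewards lie in $[-2d,2d]$ and $r+V(P)$ stays bounded. Iterating
\eqref{eq:step} shows that $\xi$ is the sum over $l$ of $d^{-l}$ times the expected
reward at step $l$.

\emph{Step 3: finite memory.} The numbers $\rho(A)$, $\rho(z^c)$ and the
coefficients of $A^*$ and the $(z^c)^*$ have a common denominator. The rules
introduce no other denominators. Write $P=z^c\tilde P$, where $c$ is the exponent
at the most recent step that used the first rule with $\epsilon=1$, and $c=0$ if
there has been no such step. Then $(r,\tilde P)$ ranges over a finite set.

Hence there is an integer $C$ with the following two properties. Each coordinate
of $c$ changes by less than $C$ in one step. If $\max|c_i|\geq C$, then this change
and the next $(r,\tilde P)$ depend only on $(r,\tilde P)$ and the bit.

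Write $|c_i|=Cn_i+c_i'$ with $0\leq c_i'<C$. Let the $n_i$ be the counters, and
let the state consist of $(r,\tilde P)$, the remainders $c_i'$ and the signs of the
$c_i$. If $n_i=0$, the state determines $c_i$. If $n_i>0$, the sign of $c_i$ cannot
change in one step. So the state, the bit and the set $Z$ determine the next state
and the increments of the $n_i$, and these increments lie in $\{-1,0,1\}$. This is
a machine with value $\xi$.
\end{proof}

\subsection{The morphism attached to a machine.}\label{sub:morphism}
Fix a machine. Put $\kappa=9d^2$, $\omega=2^\kappa$, and:
\begin{gather*}
\mathcal R=\{\epsilon+j\omega^3:\ \epsilon\in\{0,1\},\ 0\leq j<d/2\},\qquad
g(t)=\omega^{-4d}\prod_{a\in\mathcal R}(t-a),\\
\chi(x)=10x^3-15x^4+6x^5.
\end{gather*}
Note that $x^3$ divides $\chi(x)$ and $(x-1)^3$ divides $\chi(x)-1$.

Let $\bP^N$ have homogeneous coordinates $X_0$, $T$, $X_1,\ldots,X_4$,
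$(Y_\sigma)_{\sigma\in\Sigma}$, $S_0$, $S_1$. Lower case letters denote their
quotients by $X_0$. For each triple $\tau=(\sigma,\epsilon,Z)$, put
$$E_\tau=y_\sigma\,t^\epsilon(1-t)^{1-\epsilon}\prod_{i\in Z}\chi(x_i)
\prod_{i\notin Z}(1-\chi(x_i)),$$
which has degree $22$. We write $\tau\to\sigma'$ if $\tau$ leads to the state
$\sigma'$. Finally, put
$$q=\omega+\sum_{\sigma\in\Sigma}2^{2d(2d-e(\sigma))}y_\sigma.$$
Define a vector $F$ of forms of degree $d$ over $\Z[1/2]$ by:
\begin{align*}
X_0&\mapsto X_0^d\,q,\qquad T\mapsto X_0^d\,g(t),\qquad S_j\mapsto S_j^d,\\
X_i&\mapsto X_0^d\,q\,x_i\sum_\tau\omega^{\Delta_i(\tau)}E_\tau+\omega^4X_i^d
\qquad(1\leq i\leq4),\\
Y_\sigma&\mapsto X_0^d\,q\sum_{\tau\to\sigma}E_\tau+\omega^4Y_\sigma^d.
\end{align*}
These forms have no common zero in $\bP^N$. If $X_0=0$, each of the other
coordinates is sent to a non-zero multiple of its $d$th power. At a common zero with
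$X_0\neq0$ we would have $q=0$, hence $y_\sigma=0$ for all $\sigma$, hence
$q=\omega$. So $F$ defines a morphism $f$ of degree $d$.

\subsection{The $2$-adic dynamics.}
In this subsection $|\cdot|=|\cdot|_2$, and vectors carry the maximum norm. We say
that $(x,y,s)$ \emph{encodes} the configuration $(\sigma,n_1,\ldots,n_4)$ if:
$$x_i\in\omega^{n_i}(1+\omega\Z_2),\quad y_\sigma\in1+\omega^3\Z_2,\quad
y_{\sigma'}\in\omega^3\Z_2\ \ (\sigma'\neq\sigma),\quad s_j\in\omega\Z_2.$$
Since $0\leq2d(2d-e(\sigma))<\kappa$, we then have:
\begin{equation}\label{eq:q}
|q|=2^{2d(e(\sigma)-2d)},\qquad|\omega|<|q|\leq1.
\end{equation}

Suppose in addition that $t\in\epsilon+\omega^3\Z_2$. Modulo $\omega^3$, the number
$E_\tau$ is $1$ for the triple determined by the configuration and $\epsilon$, and
$0$ for the other triples. Also $\omega^4/q\in\omega^3\Z_2$. Therefore the image
under $f$ encodes the next configuration of the machine on reading $\epsilon$.

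By a \emph{graph over a configuration} we mean a set
$\{(t,\gamma(t)):t\in\Z_2\}$, where $\gamma$ is $1$-Lipschitz and every $\gamma(t)$
encodes that configuration.

\begin{lemma}\label{lem:graph}
Given a graph over a configuration and $a\in\mathcal R$, there is a ball in
$a+\omega^4\Z_2$ such that $f$ maps the part of the graph above this ball
bijectively onto a graph over the next configuration for the bit $a\bmod2$.
\end{lemma}

\begin{proof}
Distinct elements of $\mathcal R$ are at distance greater than $|\omega|^4$. Hence
$|g'(a)|\geq|\omega|^{-4}$, and $|g(t_1)-g(t_2)|=|g'(a)||t_1-t_2|$ for
$t_1,t_2\in a+\omega^4\Z_2$. Along the graph, $q$ is a $1$-Lipschitz function of
$t$ with constant absolute value. We have:
$$\frac{g(t_1)}{q(t_1)}-\frac{g(t_2)}{q(t_2)}
=\frac{g(t_1)-g(t_2)}{q(t_1)}+\frac{g(t_2)(q(t_2)-q(t_1))}{q(t_1)q(t_2)}.$$
For $t_1\neq t_2$, the second term is smaller than the first, because
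$|t_2-a|<|q|$. So the new coordinate $g/q$ multiplies distances by exactly
$|g'(a)/q|\geq|\omega|^{-4}$, and it sends $a$ to $0$. An isometry of $\Z_2$ into
itself is surjective. Hence $g/q$ maps some ball around $a$ in $a+\omega^4\Z_2$
bijectively onto $\Z_2$.

The other new coordinates are $|\omega|^{-2}$-Lipschitz in $t$, by \eqref{eq:q} and
the formulas for $F$. So they are $1$-Lipschitz in $g/q$. We saw above that they
encode the next configuration.
\end{proof}

Suppose that a vector $\bA$ has $X_0=2^{-k}$, and that
$\bA,F(\bA),\ldots,F^{n-1}(\bA)$ encode configurations with states
$\sigma_0,\ldots,\sigma_{n-1}$. From $X_0\mapsto X_0^dq$ and \eqref{eq:q}, we get:
\begin{equation}\label{eq:X0}
\frac{\log|X_0(F^n(\bA))|}{d^n}
=\Bigl(k+2\sum_{l<n}d^{-l}(e(\sigma_l)-2d)\Bigr)\log2.
\end{equation}

\subsection{The archimedean place.}\label{sub:arch}
Let $\bA$ be a vector of polynomials in one variable, indexed by the homogeneous
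coordinates. Let $\|\bA\|'$ be the sum of the usual absolute values of all
coefficients of all its entries other than $S_0$ and $S_1$. Then
$$\|F(\bA)\|'\leq\Gamma(\|\bA\|')^d,$$
where $\Gamma$ \emph{does not depend on the machine}. Indeed, the coefficients of
$q$ are at most $\omega$. Each $E_\tau$ occurs in five entries of $F$. Each
$y_\sigma$ occurs, as a linear factor, in $32$ of the $E_\tau$, and the remaining
factors of these $E_\tau$ are independent of the machine.

Fix an absolute constant $k_0\in\Z$ with $k_0\geq\kappa$ and
$\Gamma(7\cdot2^{-k_0})^{d-1}\leq1$. The condition $\|\bA\|'\leq7\cdot2^{-k_0}$ is
then preserved by $F$.

\subsection{The height of a line.}
For an integer $k\geq k_0$, let $L$ be the line parametrized by the vector
$\bA_0(t)$ with entries:
$$X_0=X_1=\cdots=X_4=Y_{\sigma_0}=2^{-k},\quad T=2^{-k}t,\quad S_0=1,\quad S_1=t,$$
and $Y_\sigma=0$ for $\sigma\neq\sigma_0$.

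\begin{proposition}\label{prop:height}
If the machine has value $\xi$, then
$$\hat h_f(L)=(k+c_0+\xi)\log2,\qquad\text{where }c_0=\frac{2d(\kappa-d)}{d-1}.$$
\end{proposition}

\begin{proof}
Write $D=d^n$ and $\bA_n(t)=F^n(\bA_0(t))$. The Chow form of $f^n_*L$ is
$$\Ch_n(u,v)=\Res(u\cdot\bA_n,\ v\cdot\bA_n),$$
where $u,v$ are vectors of $N+1$ variables, and the resultant is that of two
polynomials of degree $D$. We estimate its largest coefficient at each place.

The entries $S_0$ and $S_1$ of $\bA_n$ are $1$ and $t^D$, so one coefficient of
$\Ch_n$ is $\pm1$. All its coefficients lie in $\Z[1/2]$, so the odd primes
contribute zero to $h(f^n_*L)$. By Section \ref{sub:arch}, $\|\bA_n\|'\leq1$.
Expanding the Sylvester determinant bounds the usual absolute values of the
coefficients by $3^{2D}$. So the archimedean contribution is $O(D)$.

It remains to treat the prime $2$. Let $u,v\in\Z_2^{N+1}$ be congruent modulo $2$
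to the coordinate vectors of $T$ and $X_0$ respectively. The points of $L$ with
$t\in\Z_2$ form a graph over the initial configuration. Apply Lemma
\ref{lem:graph} $n$ times. We get disjoint sets $\mathcal B_w\subset\Z_2$, indexed
by the $D$ words $w\in\mathcal R^n$. On $\mathcal B_w$, the first $n$ iterates
follow the machine with input $w\bmod2$, and the image under $f^n$ is a graph.

On this graph, $u\cdot\bA_n/X_0(\bA_n)$ is a unit times the coordinate $t$, plus
twice a $1$-Lipschitz function $\Z_2\to\Z_2$. It is therefore an isometry of
$\Z_2$, and has a zero. So $u\cdot\bA_n$ has a root $t_w\in\mathcal B_w$ for each
$w$. At this root, $|v\cdot\bA_n(t_w)|_2=|X_0(\bA_n(t_w))|_2$.

The coefficient of $t^D$ in $\bA_n$ is obtained by applying $F^n$ to the
coefficient of $t$ in $\bA_0$. Its only non-zero entries are $S_1=1$ and
$$T_n=2^{-kD}\omega^{-4d(D-1)/(d-1)}.$$
So $u\cdot\bA_n$ has degree $D$, its leading coefficient has absolute value
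$|T_n|_2$, and the $t_w$ are all of its roots. Hence:
\begin{equation}\label{eq:res}
\log|\Ch_n(u,v)|_2=D\log|T_n|_2+\sum_{w\in\mathcal R^n}\log|X_0(\bA_n(t_w))|_2.
\end{equation}

By \eqref{eq:X0}, the right side does not depend on $(u,v)$ in our residue class.
It differs by $O(D)$ from the logarithm of the Gauss norm of $\Ch_n$. Indeed,
$\Ch_n$ has total degree $2D$, so parametrizing the residue class by
$\Z_2^{2N+2}$ changes the Gauss norm by a factor of at most $2^{2D}$. Expanding in
products of binomial coefficients, and using $|j!|_2\geq2^{-j}$, shows that the new
Gauss norm is within a factor $2^{2D}$ of the supremum on $\Z_2^{2N+2}$.

Half of the elements of $\mathcal R$ are even. So a uniformly chosen word supplies
independent fair bits. Dividing \eqref{eq:res} by $2D^2$, using \eqref{eq:X0}, and
letting $n\to\infty$, we obtain:
$$\frac{\hat h_f(L)}{\log2}=\frac12\Bigl(k+\frac{4d\kappa}{d-1}\Bigr)
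+\frac12\Bigl(k+2\xi-\frac{4d^2}{d-1}\Bigr)=k+c_0+\xi.\qedhere$$
\end{proof}

To complete the proof of Theorem \ref{thm:lines}, put $\beta_0=(k_0+c_0)\log2$.
Given an algebraic $\beta\geq\beta_0$, write
$$\frac\beta{\log2}=k+c_0+\xi,\qquad k\in\Z,\quad k\geq k_0,\quad0\leq\xi<1.$$
By Proposition \ref{prop:quot} with $r=k+c_0$, and Lemma \ref{lem:machine}, the
number $\xi$ is the value of a machine. Since $k_0$ and $c_0$ do not depend on the
machine, Proposition \ref{prop:height} gives $\hat h_f(L)=\beta$.

For an arbitrary positive algebraic $\beta$, apply this to $d^j\beta$ with $j$
large. An irreducible component of $f^{-j}(L)$ that maps onto $L$ is a curve of
canonical height $\beta$.\qed

\section{An Example}\label{sec:example}
We now give the morphism of Theorem \ref{thm:undec}. By Minsky
\cite[Chapter 14]{Min}, there is a program with two counters such that the set of
$m$ for which it halts, starting from the counters $(m,0)$, is not recursive.
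Consider a machine that ignores its input bits and runs this program from the
state $\sigma_0$, with reward $0$. If the program halts, the machine resets its
counters to $(2,0,0,0)$ and repeats the following loop forever:
\begin{itemize}
\item empty the first counter, copying its value into the second and third;
\item empty the second counter, and for each unit removed, add the third counter to
the first, using the fourth to restore the third;
\item empty the third counter, and spend one step in a state with reward $1$.
\end{itemize}
All other rewards are $0$. One pass replaces the value $n$ of the first counter by
$n^2$, in $\asymp n^2$ steps. We also add an idle state $\sigma_*$, which has
reward $0$ and is never left. Let $f$ be the morphism attached to this machine in
Section \ref{sub:morphism}.

\begin{proof}[Proof of Theorem \ref{thm:undec}]
For $m\geq0$, put $k=k_0+\kappa m$. Let $P_m$ be the point given by the vector
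$\bA$ whose non-zero entries are:
$$X_0=X_2=X_3=X_4=Y_{\sigma_0}=2^{-k},\qquad X_1=2^{-k}\omega^m,\qquad S_0=1.$$
Define $P'_m$ in the same way, with $\sigma_*$ in place of $\sigma_0$.

Since $g(0)=0$, the coordinate $t$ remains $0$. So the $2$-adic orbit of $P_m$
follows the machine from the configuration $(\sigma_0,m,0,0,0)$. At the prime $2$,
the entry $X_0$ of $F^n(\bA)$ is maximal. At every other place the maximum is $1$,
by integrality and Section \ref{sub:arch}. Hence \eqref{eq:X0} gives:
\begin{equation}\label{eq:point}
\hat h_f(P_m)=c_m\log2,\qquad
c_m=k-\frac{4d^2}{d-1}+2\sum_{l\geq0}d^{-l}e(\sigma_l).
\end{equation}
The same formula holds for $P'_m$, with the last sum equal to zero. So
$\hat h_f(P_m)=\hat h_f(P'_m)$ if and only if the program does not halt. This
proves (b).

If the program does not halt, then $c_m\in\Q$ and $\hat H_f(P_m)=2^{c_m}$ is
algebraic. If it halts, the non-zero rewards occur at times $l_j\asymp2^{2^j}$.
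Then $l_{j+1}/l_j\to\infty$, so $c_m$ is a Liouville number. For a positive
algebraic $\alpha$, the Baker--Fel'dman theorem \cite[Theorem 3.1]{Bak} provides
$C$ such that
$$|b_1\log2+b_2\log\alpha|\geq\max\{2,|b_1|,|b_2|\}^{-C}$$
whenever $b_1,b_2\in\Z$ and the left side is non-zero. Thus $\log\alpha/\log2$ is
never a Liouville number, and $\hat H_f(P_m)$ is transcendental. This proves (a).
\end{proof}

\section{Some Related Questions}\label{sec:questions}
\subsection{Points under morphisms.}
Theorem \ref{thm:points} concerns points but allows indeterminacy. Theorem
\ref{thm:lines} concerns morphisms but replaces the point by a line. We do not know
whether the two features can be combined:

\begin{question}
Are there a morphism $f$ of $\bP^N$ over $\Qbar$, of degree at least $2$, and a
point $P\in\bP^N(\Qbar)$ such that $\hat h_f(P)$ is a non-zero algebraic number?
\end{question}

A point follows a single run of a machine, whereas a line averages over all runs.
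To use \eqref{eq:point}, one would need a machine that emits an expansion of
$\beta/\log2$ in base $d$ at the rate of one digit per step. We see no reason to
expect such a machine to exist.

\subsection{Dimension and degree growth.}
We have made no attempt to minimize $N$, which depends on $\beta$ in both theorems.
The factor $n$ in Theorem \ref{thm:points} is essential to our proof, because it
turns the height into an average.

\begin{question}
What are the smallest dimensions in which non-zero algebraic canonical heights
occur? Does Theorem \ref{thm:points} hold with $\deg(\varphi^n)\asymp\delta^n$, or
with $\varphi$ birational?
\end{question}

\end{document}
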